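\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{The Sum Rule and the Intermediate Density State of the
Discrete-Time Facilitated TASEP}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the final state of the discrete-time facilitated totally
asymmetric simple exclusion process (F-TASEP) started from a Bernoulli
measure of density $\rho$. Goldstein, Lebowitz, and Speer conjectured that
for $1/2\le\rho\le2/3$ its pair correlation satisfies
$\sum_{j=6n+1}^{6n+6}g(j)=6\rho^2$ for all $n\ge0$. We prove this in a
stronger form. For $1/2<\rho<2/3$ the occupation of a site is independent
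of the whole sequence of particle numbers in the successive blocks of six
sites to its left, and $\sum_{j=1}^Lg(j)\le L\rho^2$, with equality if and
only if $6$ divides $L$. We prove the corresponding statements at every
density, and for the model in which a jump needs any given number of
facilitating particles. For the F-TASEP with $1/2<\rho<2/3$ we also find
the final state, in matrix product form, and the generating function of
$g$. The latter is not D-finite. The truncated correlation decays
exponentially, at a rate which we compute, and the period of its leading
oscillation changes from two to three at $\rho=1024/1753$.
\end{abstract}

\section{Introduction}\label{intro}

The discrete-time {\it facilitated totally asymmetric simple exclusion
process} (F-TASEP) is the cellular automaton on $\{0,1\}^\bbz$ which, at
each integer time, replaces every string $110$ by $101$. Here $1$ stands
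for a particle and $0$ for a hole. More generally, for $k\ge1$ the
${\rm F}_k$-TASEP of \cite{glsshort} replaces every string $1^{k+1}0$ by
$1^k01$. We start the system from the Bernoulli measure of density $\rho$,
$0<\rho<1$, write $\mu_\infty$ for its limiting distribution as
$t\to\infty$, and let $g(j)=\mu_\infty(\eta(0)\eta(j))$ be the pair
correlation.

The F-TASEP has three phases, separated by the densities $1/2$ and $2/3$
\cite{GG,glsshort,gls}. For $\rho<1/2$ and for $\rho>2/3$, Goldstein,
Lebowitz, and Speer \cite{gls} described $\mu_\infty$ by an explicit
renewal process and obtained the {\it sum rule}
\begin{equation}\label{sumrule}
 \sum_{j=Mn+1}^{M(n+1)}g(j)=M\rho^2,\qquad n\ge0,
\end{equation}
with $M=2$ and $M=3$ respectively. The low density state is also the final
state of continuous-time facilitated processes \cite{CZ,agls}, and its
fluctuations near $\rho=1/2$ are analyzed in \cite{glshyper}. Much less is
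known for $1/2<\rho<2/3$. There the final configuration was determined in
\cite{gls} as a function of the initial one, and its law was represented by
a hidden Markov chain, but the transition probabilities involve numbers of
lattice paths which were not evaluated. The pair correlation was not
computed. Simulations led to the conjecture \cite[Remark~5.12]{gls} that
\eqref{sumrule} holds with $M=6$; to our knowledge this has remained open.

In Section~\ref{sum} we prove the conjecture as a special case of a result
for all $k$ and all $\rho$ (Theorem~\ref{main}). In the three phases of the
${\rm F}_k$-TASEP, \eqref{sumrule} holds with $M=k+1$, $(k+1)(k+2)$, and
$k+2$. It is a consequence of an exact independence: the occupation of a
site is independent of the sequence of particle numbers in the successive
blocks of length $M$ on one side of it. The result is sharp, in that
$\sum_{j=1}^Lg(j)<L\rho^2$ whenever $M$ does not divide $L$. The proof
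rests on a description of the final configuration, given in
Section~\ref{prelim}, through the final entrances of a lattice path into
the translates of a wedge.

In Section~\ref{inter} we solve the intermediate phase of the F-TASEP
itself. We express $\mu_\infty$ as a product of explicit matrices
(Theorem~\ref{state}) and compute the generating function of $g$
(Theorem~\ref{twopt}). We find that $g(j)-\rho^2$ decays like
$j^{-3/2}\gamma^j$, where
\[
 \gamma=\max\Bigl\{\bigl(4\rho(1-\rho)\bigr)^{1/2},\
 \bigl(27\rho^2(1-\rho)/4\bigr)^{1/3}\Bigr\}.
\]
The generating function, which is algebraic at low density \cite{gls}, here
satisfies no linear differential equation with polynomial coefficients. The
calculation reduces to one for a random walk in a quadrant, and for that we
use a known technique, the iterated kernel method \cite{BP,JPR,MR}. It is
closely related to the compensation approach of \cite{AWZ}, by which series
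like our \eqref{H} for escape probabilities were obtained in \cite{HRT}.
The singularity analysis and the two critical densities are treated in
appendices.

\section{Preliminary considerations}\label{prelim}

We write $q=1-\rho$ and $\bbz_+=\{0,1,2,\ldots\}$.

\subsection{The three phases}\label{phases}

The {\it critical} densities are $k/(k+1)$ and $(k+1)/(k+2)$. Any other
density lies in one of the three regions $\rho_-<\rho<\rho_+$ of the
following table, in which $s_\pm=\rho_\pm/(1-\rho_\pm)$ and $M$ is the least
positive integer for which $M\rho_-$ and $M\rho_+$ are both integers.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|ccccc}
 &\rho_-&\rho_+&s_-&s_+&M\\\hline
\text{low}&0&\frac k{k+1}&0&k&k+1\\
\text{intermediate}&\frac k{k+1}&\frac{k+1}{k+2}&k&k+1&(k+1)(k+2)\\
\text{high}&\frac{k+1}{k+2}&1&k+1&\infty&k+2
\end{array}
\]
At a critical density we set $M=1/q$. In the rest of this section $\rho$ is
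not critical.

Let $e_0=(1,0)$ and $e_1=(0,1)$. A {\it path} of a configuration $\eta$ is
a map $X:\bbz\to\bbz^2$ such that $X(x)-X(x-1)=e_{\eta(x)}$ and the
coordinates of $X(x)$ sum to $x$. Two paths of $\eta$ differ by a multiple
of $e_1-e_0$, and exactly one passes through any given point. We consider
only configurations which have density $\rho$ on both half lines. A path is
then specified by the heights $m(i)$ of its horizontal steps: {\it hole
$i$} is the step from $(i-1,m(i))$ to $(i,m(i))$, and it sits at site
$i+m(i)$. The {\it gap} $m(i+1)-m(i)$ is the number of particles between
two successive holes, and $m(i)/i\to\rho/q\in(s_-,s_+)$ as $i\to\pm\infty$.

Under the dynamics a hole moves one site to the left exactly when the gap
on its left exceeds $k$. The heights $\hat m_t$ at time $t$ thus satisfy
\[
 \hat m_{t+1}(i)=\hat m_t(i)-\one\{\hat m_t(i)-\hat m_t(i-1)>k\}.
\]
Following \cite{gls} we pass to a moving frame. In the low and high density
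regions we also reflect the lattice, so that the three regions can be
treated together. Specifically, in the low, intermediate, and high density
regions we let $m_t(i)$ be respectively $-\hat m_t(1-i)$,
$\hat m_t(i+t)-kt$, and $-\hat m_t(1-i)-t$. With
$d_t(i)=m_t(i+1)-m_t(i)$ we then have
\begin{equation}\label{dyn}
 m_{t+1}(i)=\begin{cases}
 m_t(i)+\one\{d_t(i)>k\}&\text{(low)},\\
 m_t(i+1)-k-\one\{d_t(i)>k\}&\text{(intermediate)},\\
 m_t(i)-\one\{d_t(i)\le k\}&\text{(high)}.
 \end{cases}
\end{equation}
We denote by $\eta_t$ the configuration, and by $X_t$ the path, described
by $m_t$.

\subsection{Evolution of a single configuration}\label{single}

Define linear forms on $\bbz^2$ by
\[
 u(i,n)=n-s_-i,\qquad
 v(i,n)=\begin{cases}s_+i-n,&s_+<\infty,\\ i,&s_+=\infty,\end{cases}
\]
and let $h=v(e_0)$. We will often use the signs
\begin{equation}\label{signs}
 u(e_1)=1,\qquad u(e_0)\le0,\qquad v(e_1)\le0,\qquad v(e_0)=h>0.
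\end{equation}
Consider the two wedges in $\bbz^2$
\[
 Q=\{u\ge0,\ v\ge0\},\qquad D=\{u\ge0,\ v>-h\}.
\]
Then $Q+D\subset D$, and $(L-n,n)\in Q$ if and only if
$\rho_-L\le n\le\rho_+L$. Both $u(X_0(x))$ and $v(X_0(x))$ tend to
$\pm\infty$ as $x\to\pm\infty$. Hence for each $z\in\bbz^2$ there is a last
step of $X_0$ which begins outside $z+D$. We call it the {\it final
entrance} into $z+D$.

\begin{theorem}\label{fate}
(a) For each $i$, $m_t(i)$ is eventually constant. The limit $m_\infty$ has
all its gaps in $[s_-,s_+]$.

\smallskip\noindent
(b) For $z=(i,n)$ let $\sigma(z)=\one\{m_\infty(i)\ge n\}$. Then
$\sigma(z)=1$ if and only if the final entrance of $X_0$ into $z+D$ is a
step $e_0$.

\smallskip\noindent
(c) If $s_-(j-i)\le m_0(j)-m_0(i)\le s_+(j-i)$ for all $j>i$, then
$m_\infty(i)=m_0(i)$.
\end{theorem}

For $k=1$ this recasts the description of the final configuration through
records of the height profile in \cite[Theorems 3.1, 4.1, and 5.6]{gls}.

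\begin{proof}
Fix $z=(i,n)$. Call an index $j\ge i$ {\it short} at time $t$ if
$m_t(j)<n+s_-(j-i)$, {\it tall} if $m_t(j)\ge n+s_+(j-i)$ (with
$\infty\cdot0=0$), and {\it marked} if it is either. No index is both short
and tall, and $i$ is always marked. At time $0$ there is a largest marked
index $j_0$. We first show that $m_t(i)$ is eventually constant and that
\begin{equation}\label{lastmark}
 m_\infty(i)\ge n\quad\text{if and only if}\quad
 j_0\text{ is tall at time }0.
\end{equation}

In the intermediate region, $m_{t+1}(j)$ is whichever of $m_t(j+1)-s_+$ and
$m_t(j+1)-s_-$ is nearer to $m_t(j)$. It follows that if $j+1$ is short at
time $t$ then $j$ is short at time $t+1$, and that if neither $j$ nor $j+1$
is tall at time $t$ then $j$ is not tall at time $t+1$. Suppose that $j_0$
is short. By induction, at time $t$ the index $\max(j_0-t,i)$ is short and
no larger index is tall. Thus $m_t(i)<n$ for all $t\ge j_0-i$. The same
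argument applies with short and tall exchanged, and shows that if $j_0$ is
tall then $m_t(i)\ge n$ for all $t\ge j_0-i$. At time $0$ no index is tall
if $n$ is large, and none is short if $-n$ is large. So $m_t(i)$ is
eventually constant, and \eqref{lastmark} holds.

Set $\phi_t(i)=ki-m_t(i)$ in the low density region and
$\phi_t(i)=m_t(i)-(k+1)i$ in the high density region. In both cases
\begin{equation}\label{phidyn}
 \phi_{t+1}(i)=\phi_t(i)-\one\{\phi_t(i)>\phi_t(i+1)\}.
\end{equation}
For any integer-valued solution of \eqref{phidyn},
\begin{equation}\label{philim}
 \phi_t(i)\downarrow\inf_{j\ge i}\phi_0(j)\in[-\infty,\infty).
\end{equation}
Indeed, the infimum is a lower bound because
$\phi_{t+1}(i)\ge\min(\phi_t(i),\phi_t(i+1))$. On the other hand
\eqref{phidyn} forces the decreasing limit to satisfy
$\phi_\infty(i)\le\phi_\infty(i+1)$, whence
$\phi_\infty(i)\le\phi_\infty(j)\le\phi_0(j)$ for $j\ge i$. In our case the
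infimum is finite. At low density \eqref{philim} says that
$m_\infty(i)\ge n$ exactly when some index is initially tall, and there all
short indices precede all tall ones. At high density it says that
$m_\infty(i)\ge n$ exactly when no index is initially short, and there only
$i$ can be tall. In both cases we obtain \eqref{lastmark}.

Since $m_\infty$ is a fixed point of \eqref{dyn}, its gaps lie in
$[s_-,s_+]$, and (a) is proved. For (b), note from \eqref{signs} that an
index $j>i$ is unmarked exactly when both endpoints of hole $j$ lie in
$z+D$. So $X_0$ stays in $z+D$ from the left endpoint of hole $j_0+1$ on.
If $j_0$ is short then the right endpoint of hole $j_0$ is outside $z+D$,
and the final entrance is vertical. If $j_0$ is tall then the left endpoint
is outside. The right endpoint is then inside: it satisfies the condition
on $u$ because $j_0$ is not short, and that on $v$ because $v(e_1)\le0$.
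The final entrance is therefore hole $j_0$ itself. This proves (b). Under
the hypothesis of (c), no index is short for $n=m_0(i)$ and none is tall
for $n=m_0(i)+1$, so (c) follows from \eqref{lastmark}.
\end{proof}

Let $\eta_\infty$ and $X_\infty$ be the configuration and path described by
$m_\infty$, and set
\[
 S_L=\sum_{x=1}^L\eta_\infty(-x).
\]
By Theorem~\ref{fate}(a), any $s_-+1$ consecutive sites of $\eta_\infty$
contain at most one hole and, if $s_+<\infty$, any $s_++1$ contain at least
one. Hence
\begin{equation}\label{range}
 \lfloor\rho_-L\rfloor\le S_L\le\lceil\rho_+L\rceil,
\end{equation}
and the same bounds hold for every interval of $L$ sites. If $N(x)$ is the
second coordinate of $X_\infty(x)$ then, since hole $i$ sits at site
$i+m_\infty(i)$,
\begin{equation}\label{sigmaN}
 \sigma(i,n)=\one\{N(i+n-1)\ge n\}.
\end{equation}

\subsection{A Bernoulli initial distribution}\label{bern}

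From now on $\eta_0$ is Bernoulli, and $P$ and $E$ denote the corresponding
probability and expectation. The map $X_0\mapsto X_\infty$ commutes with
the translations of $\bbz^2$, so $\eta_\infty$ is a function of $\eta_0$
alone and its law is translation invariant and ergodic. Conservation of
particles gives $E\eta_t(0)=\rho$ for all $t$, so $E\eta_\infty(0)=\rho$. A
moving frame does not affect a translation invariant law. Thus $\mu_\infty$
exists: it is the law of $\eta_\infty$ in the intermediate region and the
reflection of that law in the other two. In all cases
$g(j)=E[\eta_\infty(0)\eta_\infty(-j)]$.

Let $\nu$ be the $\sigma$-finite measure on paths $X_0$ obtained by
choosing $\eta_0$ according to $P$ and then giving mass one to each of its
paths. It is invariant under the translations of $\bbz^2$. Its restriction
to the paths through a given point is a probability measure, under which
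the steps are independent and equal $e_1$ with probability $\rho$. Moreover,
for given $x$ and $n$ exactly one path of $\eta_0$ has $N(x)=n$. By counting
the possible values of $N(-1)$ in \eqref{sigmaN} we find that
\begin{equation}\label{F}
 F(w):=\nu\bigl(\sigma(0)=0,\ \sigma(w)=1\bigr)=E(S_L-n)_+
\end{equation}
for $w=(L-n,n)$ with $L\ge0$.

\section{The sum rule}\label{sum}

\begin{theorem}\label{main}
Let $k\ge1$ and $0<\rho<1$, and let $M$ be as in Section~\ref{phases}. The
limit $\mu_\infty$ exists and has the following properties.

\smallskip\noindent
(a) Under $\mu_\infty$, $\eta(0)$ is independent of the sequence
$\bigl(\sum_{x=1}^{Mn}\eta(\epsilon x)\bigr)_{n\ge1}$, where $\epsilon=-1$
in the intermediate region and $\epsilon=1$ otherwise.

\smallskip\noindent
(b) For every $L\ge1$,
\[
 C(L):=\sum_{j=1}^L\bigl(g(j)-\rho^2\bigr)\le0,
\]
with equality if and only if $M$ divides $L$. In particular,
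\eqref{sumrule} holds.
\end{theorem}

For $k=1$ the number $M$ divides $6$ at every density, so (b) proves the
conjecture of \cite{gls} on the closed interval $1/2\le\rho\le2/3$. We
assume in this section that $\rho$ is not critical, and leave the critical
case to Appendix~\ref{crit}.

We begin by decomposing a path at a final entrance. By the {\it walk} we
mean the random walk with steps $e_1$ and $e_0$, of probabilities $\rho$
and $q$; the {\it backward walk} has steps $-e_1$ and $-e_0$, with the same
probabilities. Let $H(y)$ be the probability that the walk from $y$ stays
in $D$ forever, and let
\[
 \partial=\{y\notin D\mid y+e_0\in D\}.
\]
Let $\omega$ be a semi-infinite path which ends at $y$. Set
$\sigma_\omega(z)=0$ if $y\in z+D$ and the last step by which $\omega$
enters $z+D$ is $e_1$, and set $\sigma_\omega(z)=1$ otherwise. If $f$ is a
function of finitely many of the variables $\sigma(z)$, let $K_f(y)$ be the
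expectation of $f(\sigma_\omega)$ when $\omega$ is traced out by the
backward walk from $y$.

\begin{lemma}\label{entrance}
If $f\ge0$ depends on finitely many $\sigma(z)$, all with $w-z\in Q$, then
\[
 \nu\bigl(f\,\sigma(w)\bigr)=q\sum_{y\in\partial}H(y+e_0)K_f(w+y).
\]
\end{lemma}

\begin{proof}
By Theorem~\ref{fate}(b), $\sigma(w)=1$ exactly when, for some (necessarily
unique) $y\in\partial$, the path passes through $w+y$, takes the step
$e_0$, and then stays in $w+D$. Let $\omega$ be the part of the path which
ends at $w+y$. If $w-z\in Q$ then $w+D\subset z+D$, and so on this event
$\sigma(z)=\sigma_\omega(z)$. The formula now follows from the independence
of the steps.
\end{proof}

For a function $\psi$ on $\bbz^2$ we write
\[
 \Delta\psi(w)=\psi(w)-\rho\,\psi(w-e_1)-q\,\psi(w-e_0).
\]
The next lemma is the key step. Its proof compares paths which differ by
one step, as does the low density argument of \cite[Lemma~3.5]{gls}. There
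the step is inserted at a renewal point; here it is removed just before a
final entrance.

\begin{lemma}\label{indep}
$\eta_\infty(0)$ is independent of the $\sigma$-field generated by the
events $\{S_L\le n\}$, where $L\ge1$ and $n$ are integers with
$\rho_-L\le n\le\rho_+L-1$.
\end{lemma}

\begin{proof}
Take finitely many such pairs $(L,n)$, let $Z$ be the set of the
corresponding points $z=-(L-n,n)$, and let $w=e_1$. By \eqref{sigmaN},
\begin{equation}\label{Dsigma}
 \Delta\sigma(w)=\one\{N(-1)=0\}\,\bigl(\eta_\infty(0)-\rho\bigr),
\end{equation}
and $\sigma(z)=\one\{S_L\le n\}$ when $N(-1)=0$. We must therefore show
that $\nu(f\,\Delta\sigma(w))=0$ for every function $f$ of
$(\sigma(z))_{z\in Z}$. This holds for constant $f$ because
$E\eta_\infty(0)=\rho$. By linearity we may thus assume that $f\ge0$ and
that $f$ vanishes when all its arguments equal $1$. Then by \eqref{F},
$\nu(f\sigma(w'))$ is finite for $w'=w$, $w-e_1$, and $w-e_0$.

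The condition on $(L,n)$ says that $w-e_1-z$ and $w-e_0-z$ belong to $Q$,
and by \eqref{signs} so does $w-z$. Three applications of
Lemma~\ref{entrance} give
\begin{equation}\label{three}
 \nu\bigl(f\,\Delta\sigma(w)\bigr)
 =q\sum_{y\in\partial}H(y+e_0)\,\Delta K_f(w+y).
\end{equation}
Fix $y\in\partial$ and $z\in Z$. The point $w+y=z+(w-e_0-z)+(y+e_0)$ lies
in $z+D$. So does $w+y-e_1$, since subtracting $e_1$ does not decrease $v$,
while
\[
 u(w+y-e_1-z)\ge u(y)\ge u(y+e_0)\ge0.
\]
It follows that removing the last step of a path $\omega$ which ends at
$w+y$ does not change $\sigma_\omega(z)$. This is clear if that step begins
in $z+D$. If it does not then it must be $e_0$, and $\sigma_\omega(z)=1$
both before and after its removal. Conditioning on the last step now gives
$\Delta K_f(w+y)=0$, so \eqref{three} vanishes.
\end{proof}

We write $K$ for $K_f$ with $f=1-\sigma(0)$. For $y\in D$, $K(y)$ is the
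probability that the backward walk from $y$ first leaves $D$ by a step
$-e_1$; outside $D$, $K$ vanishes.

\begin{proof}[Proof of Theorem~\ref{main}]
If $M$ divides $L$ then $\rho_-L\le S_L\le\rho_+L$ by \eqref{range}, so
$S_L$ is determined by the events of Lemma~\ref{indep}. Together with the
identification of $\mu_\infty$ in Section~\ref{bern}, this proves (a).

For (b) we write
\[
 C(L)=\sum_{n\ge0}\delta_n,\qquad
 \delta_n=E\bigl[\one\{S_L>n\}(\eta_\infty(0)-\rho)\bigr].
\]
By \eqref{range}, $\delta_n=0$ if $n+1\le\rho_-L$ or $n\ge\rho_+L$. By
Lemma~\ref{indep}, $\delta_n=0$ if $\rho_-L\le n\le\rho_+L-1$. Two cases
remain, and at least one of them occurs if and only if $M$ does not divide
$L$. We show that $\delta_n<0$ in both.

\smallskip\noindent
{\it Case 1: $n<\rho_-L<n+1$.} Here $\rho_-L\ge n+1/(s_-+1)$, so
$\rho_-(L+1)\ge n+1$. By \eqref{range}, $S_L\ge n$, and $S_L=n$ forces
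$\eta_\infty(0)=1$. Hence
\begin{equation}\label{case1}
 \delta_n=-q\,P(S_L=n).
\end{equation}
To see that this is not zero, condition on a hole at the origin in $\eta_0$
and label it $0$. The initial gaps are then independent and geometric, with
mean in $(s_-,s_+)$. The hypothesis of Theorem~\ref{fate}(c) holds for
$i=0$ with positive probability: prescribe a large number of gaps equal to
$s_-$, then as many equal to $s_-+1$, and apply the law of large numbers to
the remaining ones. If in addition the $L$ gaps before hole $0$ equal
$s_-$, then the hypothesis holds for $-L\le i\le0$, and $\eta_\infty$
contains the string $(01^{s_-})^L$. The first $L$ sites of this string
carry $\lfloor\rho_-L\rfloor=n$ particles.

\smallskip\noindent
{\it Case 2: $\rho_-L\le n<\rho_+L<n+1$.} Here $h=s_+<\infty$ and
$v(e_1)=-1$. Let $w=(L-n,n+1)$. By \eqref{F}, $\delta_n=\Delta F(w)$, and
by \eqref{range}, $F(w-e_0)=0$. We have $w-e_1\in Q$ and
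$v(w-e_1)=(h+1)(\rho_+L-n)\in\{1,\ldots,h\}$, so that $0\le v(w)<h$ and
$w\in Q$. Lemma~\ref{entrance} gives
\[
 \delta_n=q\sum_{y\in\partial}H(y+e_0)
 \bigl[K(w+y)-\rho K(w+y-e_1)\bigr].
\]
For $y\in\partial$ we have $u(w+y-e_1)\ge0$ and $v(y)\le-h$; the latter
implies that $w+y-e_0\notin D$. If $v(w+y)>-h$, then $w+y$ and $w+y-e_1$
are in $D$, and conditioning on the first backward step shows that the
bracket vanishes. If $v(w+y)<-h$ then both of its terms vanish, and if
$v(w+y)=-h$ the first does. After renaming $y+e_0$ as $y$ we obtain
\begin{equation}\label{case2}
 \delta_n=-\rho q\sum_{y\in D:\ v(y)=-v(w)}H(y)\,K(w+y-e_0-e_1).
\end{equation}
The arguments of $K$ here lie in $D$, where $K>0$ because the backward walk
may take only steps $-e_1$. The sum includes points $y$ with $u(y)$
arbitrarily large. From such a point a run of steps $e_0$ makes $v$ large
as well, so $H(y)>0$ by the law of large numbers. Hence $\delta_n<0$.
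\end{proof}

\section{The intermediate density region}\label{inter}

In this section $k=1$ and $1/2<\rho<2/3$. The map $z\mapsto(u(z),v(z))$ is
now a bijection of $\bbz^2$, and we use $(u,v)$ as coordinates, so that
\[
 e_1=(1,-1),\qquad e_0=(-1,2),\qquad Q=\bbz_+^2.
\]
We also translate $D$ by $(0,1)$, so that $D=Q$, and let $H$ and $K$ refer
to this quadrant. By the translation invariance of $\nu$, this does not
change the joint distribution of the types of the final entrances.

\subsection{A walk in a quadrant}\label{quadrant}

Let $\Gamma(z,z')$ be the probability that the walk from $z$ reaches $z'$
without leaving $Q$. Set $\kappa(x)=K(x,0)$ and $\lambda(y)=1-K(0,y)$, and
introduce the generating functions
\begin{align*}
 A_z(t)&=\rho\sum_{x\ge0}\Gamma(z,(x,0))\,t^{x+2},&
 \hat\kappa(t)&=\sum_{x\ge0}\kappa(x)t^x,\\
 B_z(t)&=q\sum_{y\ge0}\Gamma(z,(0,y))\,t^{y+3},&
 \hat\lambda(t)&=\sum_{y\ge0}\lambda(y)t^y.
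\end{align*}
We will express these through the following functions of an auxiliary
density $p\in(0,1)$:
\begin{equation}\label{albe}
 \alpha(p)=\frac{p^2(1-p)}{\rho^2q},\qquad
 \beta(p)=\frac{p(1-p)}{\rho q},\qquad
 r(p)=\frac{\rho q\,\alpha(p)\beta(p)}{p-\rho}.
\end{equation}
The function $\beta$ is invariant under $p\mapsto1-p$, and $\alpha$ is
invariant under
\[
 p\mapsto p^*=\tfrac12\Bigl(1-p+\sqrt{(1-p)(1+3p)}\Bigr).
\]
The latter is a decreasing analytic involution of $(0,1)$ which fixes
$2/3$. From $p^2=(p+p^*)(1-p^*)$ and $p+p^*\ge1$ we have
\begin{equation}\label{square}
 1-p^*\le p^2.
\end{equation}
Let $J_0=(0,1/2]$ and $J_1=[2/3,1)$, and define $Tp=p^*$ on $J_0$ and
$Tp=1-p$ on $J_1$. Then $T$ maps each of these intervals injectively into
the other. By \eqref{square}, $\alpha(T^np)$ and $\beta(T^np)$ tend to zero
doubly exponentially, so the series
\[
 \cS f(p)=\sum_{n\ge0}(-1)^nf(T^np)
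\]
converges absolutely for each function $f$ to which we apply it. Finally,
let $O$ consist of $\rho$, with sign $\varepsilon_\rho=1$, and of the points
$p=T^nq$ and $p=T^n\rho^*$, $n\ge0$, with sign $\varepsilon_p=(-1)^{n+1}$.
These points are distinct, since $T$ is injective and neither
$q\in(1/3,1/2)$ nor $\rho^*\in(2/3,(1/2)^*)$ is in its range. On $O$ we
have $\alpha,\beta\le1$.

\begin{lemma}\label{kernel}
For $z=(u,v)\in Q$,
\begin{align}
 A_z(\alpha)&=\cS(\alpha^{u+1}\beta^{v+1}),&
 \rho\alpha^2\hat\kappa(\alpha)&=\cS r&&\text{on }J_1,\label{onJ1}\\
 B_z(\beta)&=\cS(\alpha^{u+1}\beta^{v+1}),&
 q\beta^3\hat\lambda(\beta)&=-\cS r&&\text{on }J_0,\label{onJ0}
\end{align}
and
\begin{equation}\label{H}
 H(u,v)=\sum_{p\in O}\varepsilon_p\,\alpha(p)^{u+1}\beta(p)^{v+1}.
\end{equation}
\end{lemma}

\begin{proof}
The walk can leave $Q$ only by a step $(x,0)\to(x+1,-1)$ or
$(0,y)\to(-1,y+2)$. Since $\rho\alpha/\beta=p$ and $q\beta^2/\alpha=1-p$,
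changing the density from $\rho$ to $p$ multiplies the probability of a
finite path with displacement $(u',v')$ by $\alpha^{u'}\beta^{v'}$. At a
density $p\in J_0\cup J_1$ one coordinate of the walk has nonpositive
drift, so the walk leaves $Q$ almost surely. Hence
\begin{equation}\label{AB}
 A_z(\alpha)+B_z(\beta)=\alpha^{u+1}\beta^{v+1}
 \qquad\text{on }J_0\cup J_1.
\end{equation}
Let $\Phi=B_z(\beta)$ on $J_0$ and $\Phi=A_z(\alpha)$ on $J_1$. Then
\eqref{AB} reads $\Phi+\Phi\circ T=\alpha^{u+1}\beta^{v+1}$. Since
$\Phi(T^np)\to0$, iteration gives the first formulas in \eqref{onJ1} and
\eqref{onJ0}. Moreover
$H(z)=1-A_z(1)-B_z(1)=1-\Phi(\rho^*)-\Phi(q)$, which is \eqref{H}.

By reading backward paths forward we have, for $z'\in Q$,
\begin{gather*}
 K(z')=\rho\sum_{y\ge0}\Gamma((0,y),z'),\\
 1-K(z')=q\sum_{x\ge0}\bigl[\Gamma((x,0),z')+\Gamma((x,1),z')\bigr].
\end{gather*}
We sum \eqref{AB} over $z$ with the first set of weights on $J_1$, where
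$\beta<1$, and with the second on $J_0$, where $\alpha<1$. All terms are
nonnegative, and we obtain respectively
\begin{align*}
 \rho\alpha^2\hat\kappa(\alpha)
 +q\beta^3\Bigl(\frac1{1-\beta}-\hat\lambda(\beta)\Bigr)
 &=\frac{\rho\alpha\beta}{1-\beta},\\
 \rho\alpha^2\Bigl(\frac1{1-\alpha}-\hat\kappa(\alpha)\Bigr)
 +q\beta^3\hat\lambda(\beta)&=\frac{q\alpha\beta(1+\beta)}{1-\alpha}.
\end{align*}
Now $\rho q(1-\beta)=(p-\rho)(p-q)$ and
$\rho^2q(1-\alpha)=(p-\rho)(p^2-qp-\rho q)$, so both equations simplify to
\begin{equation}\label{kl}
 \rho\alpha^2\hat\kappa(\alpha)-q\beta^3\hat\lambda(\beta)=r.
\end{equation}
Iterating \eqref{kl} as we did \eqref{AB} gives the remaining formulas.
\end{proof}

\subsection{The final state}\label{finalstate}

The configuration $\eta_\infty$ is a concatenation of the strings $a=011$
and $b=01$. For a word $W$ in the letters $a$ and $b$, let $\pi(W)$ be the
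probability that the string $W0$ begins at the origin. By ergodicity both
letters occur infinitely often in both directions, so
$\pi(W)=\sum_{i,j\ge0}\pi(ab^iWa^jb)$. Thus $\mu_\infty$ is determined by
the values of $\pi$ on words which begin with $a$ and end with $b$.

For $m,n\ge1$ define nonnegative matrices, indexed by $\bbz_+$, by
\[
 \mathsf A_m(y,x)=[t^{m+x+2}]A_{(0,y)}(t),\qquad
 \mathsf B_n(x,y)=[t^{n+y+3}]B_{(x,1)}(t),
\]
where $[t^j]$ extracts the coefficient of $t^j$. The functions $A_z$,
$B_z$, and $H$ are given by Lemma~\ref{kernel}.

\begin{theorem}\label{state}
For all $l\ge1$ and all positive integers $m_1,n_1,\ldots,m_l,n_l$,
\[
 \pi(a^{m_1}b^{n_1}\cdots a^{m_l}b^{n_l})=\rho\sum_{y,y'\ge0}
 \bigl(\mathsf A_{m_1}\mathsf B_{n_1}\cdots
 \mathsf A_{m_l}\mathsf B_{n_l}\bigr)(y,y')\,H(0,y').
\]
\end{theorem}

This is an explicit counterpart of the hidden Markov representation in
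\cite[Section~5.2]{gls}, and the proof cuts the initial path at essentially
the same places.

\begin{proof}
The right endpoints $Y_i$ of the holes of $X_\infty$ form a staircase, with
a step $(1,0)$ for each letter $a$ and a step $(0,1)$ for each letter $b$.
By definition, $\sigma(z)=1$ if and only if $u(Y_i)\ge u(z)$ for
$i=u(z)+v(z)$. Hence, for $m,n\ge1$:
\begin{itemize}
\item[(i)] $\sigma(z)=0$ and $\sigma(z+(m-1,1))=1$ if and only if the
staircase passes through $z+(-1,1)$ and continues with $a^m$;
\item[(ii)] $\sigma(z)=1$ and $\sigma(z+(1,n-1))=0$ if and only if the
staircase passes through $z$ and continues with $b^n$.
\end{itemize}
Let $z_0=0$, $z_j'=z_{j-1}+(m_j-1,1)$, and $z_j=z_j'+(1,n_j-1)$. For
exactly one path of $\eta_0$ does $X_\infty$ pass through a given point, so
the probability we seek is the $\nu$-measure of the event that
$\sigma(z_j)=0$ and $\sigma(z_j')=1$ for all $j$.

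The quadrants with corners $z_0,z_1',z_1,\ldots,z_l$ decrease, and this
event says that the final entrances into them are alternately $e_1$ and
$e_0$. These entrances are then distinct steps, taken in the given order,
and between two successive ones the path stays in the larger of the two
quadrants. The entrance into $z_0+Q$ ends at a point $(0,y_0)$. The
entrance into $z_j'+Q$ begins in $z_{j-1}+Q$, so it goes from
$z_{j-1}+(m_j+x_j,0)$ to $z_j'+(x_j,1)$ for some $x_j\ge0$. The entrance
into $z_j+Q$ goes from $z_j'+(0,n_j+y_j)$ to $z_j+(0,y_j)$ for some
$y_j\ge0$, and after the last of these the path stays in $z_l+Q$.
Conversely, every path of this form belongs to the event. For given $x_j$
and $y_j$ these paths have measure
\[
 \rho\,H(0,y_l)\prod_{j=1}^l
 q\,\Gamma\bigl((0,y_{j-1}),(m_j+x_j,0)\bigr)\,
 \rho\,\Gamma\bigl((x_j,1),(0,n_j+y_j)\bigr).
\]
The $j$th factor is
$\mathsf A_{m_j}(y_{j-1},x_j)\mathsf B_{n_j}(x_j,y_j)$, and summation gives
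the result.
\end{proof}

In the same way, (ii) and a decomposition at the final entrance into
$(1,n-1)+Q$ give, for $n\ge1$,
\begin{equation}\label{bn}
 \pi(b^n)=\rho\,b_n,\qquad b_n:=\sum_{y\ge0}H(0,y)\lambda(n+y).
\end{equation}

\subsection{The two-point function}\label{twopoint}

Let $\cG(t)=\sum_{j\ge1}(g(j)-\rho^2)t^j$, and set
\[
 \gamma_2=(4\rho q)^{1/2}<1,\qquad\gamma_3=(27\rho^2q/4)^{1/3}<1.
\]
Recall that a power series is {\it D-finite} if it satisfies a nontrivial
linear differential equation with polynomial coefficients, as every
algebraic series does \cite{Stanley}.

\begin{theorem}\label{twopt}
(a) For $|t|<1$, with $\hat\kappa$ and $\hat\lambda$ given by
Lemma~\ref{kernel} and with $\alpha=\alpha(p)$, $\beta=\beta(p)$,
\[
 \frac{\cG(t)}{t-1}=q^2t+\rho q\sum_{p\in O}\varepsilon_p\alpha\beta
 \left[t^3\,\frac{\hat\lambda(t^2)-\hat\lambda(\beta)}{t^2-\beta}
 +t^2(\beta+t^2)\,
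 \frac{\hat\kappa(t^3)-\hat\kappa(\alpha)}{t^3-\alpha}\right].
\]

\smallskip\noindent
(b) As $L\to\infty$,
\[
 C(L)=-L^{-3/2}\bigl(c_2(L)\gamma_2^L+c_3(L)\gamma_3^L\bigr)(1+o(1)),
\]
where $c_d(L)$ depends only on $\rho$ and $L\bmod d$, vanishes if $d$
divides $L$, and is positive otherwise.

\smallskip\noindent
(c) $\cG$ is not D-finite.
\end{theorem}

\begin{proof}
Since $\eta_\infty$ has no adjacent holes, $C(1)=-q^2$. For $L\ge2$ we
return to the two cases in the proof of Theorem~\ref{main}. Case~1 occurs
when $L=2l+1$, and by \eqref{case1} it contributes
$-qP(S_L=l)=-q\pi(b^l)$. Case~2 occurs when $L=3l-1$, with $w=(l,0)$, and
when $L=3l+1$, with $w=(l,1)$. After the translation of $D$ the sum in
\eqref{case2} runs over $v(y)=1-v(w)$, and $e_0+e_1=(0,1)$. Setting
$a_l^{(j)}=\sum_{x\ge0}H(x,j)\kappa(l+x)$, we therefore have
\begin{equation}\label{Cseries}
 -\sum_{L\ge1}C(L)t^L=q^2t+\rho q\sum_{l\ge1}
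 \bigl(b_l\,t^{2l+1}+a_l^{(1)}t^{3l-1}+a_l^{(0)}t^{3l+1}\bigr).
\end{equation}
The left side is $\cG(t)/(t-1)$. In Lemma~\ref{asym} we show that, with
positive constants $c$ and $c'$,
\begin{equation}\label{klasym}
 \lambda(n)\sim c\,n^{-3/2}\gamma_2^{2n},\qquad
 \kappa(n)\sim c'n^{-3/2}\gamma_3^{3n}.
\end{equation}
To obtain (a), insert \eqref{H} into \eqref{Cseries} and use
\begin{equation}\label{divdiff}
 \sum_{l\ge1}\sum_{y\ge0}t^{l-1}\beta^y\lambda(l+y)
 =\frac{\hat\lambda(t)-\hat\lambda(\beta)}{t-\beta},
\end{equation}
together with the same identity for $\kappa$; all sums converge absolutely.
Next, \eqref{klasym} and dominated convergence give
\[
 b_l\sim\lambda(l)\sum_{y\ge0}H(0,y)\gamma_2^{2y},\qquad
 a_l^{(j)}\sim\kappa(l)\sum_{x\ge0}H(x,j)\gamma_3^{3x}.
\]
These sums are positive, since $H$ is positive at every point of $Q$ with
one sufficiently large coordinate. Now (b) follows from \eqref{Cseries}.
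Part (c) is proved in Appendix~\ref{genfct}.
\end{proof}

\begin{remark}\label{conseq}
(a) Let $\gamma=\max(\gamma_2,\gamma_3)$. Since $g(j)-\rho^2=C(j)-C(j-1)$,
Theorem~\ref{twopt}(b) shows that $j^{3/2}\gamma^{-j}(g(j)-\rho^2)$ differs
by $o(1)$ from a periodic sequence, which is positive at the multiples of
$6$. The correlation length is thus exactly $1/\log(1/\gamma)$. Because
$(\gamma_2/\gamma_3)^6=1024q/(729\rho)$, the period is $2$ for
$\rho<1024/1753$ and $3$ for $\rho>1024/1753$.

\smallskip\noindent
(b) The variance of the number of particles in $L$ consecutive sites is
$V_L=\rho qL+2\sum_{l=1}^{L-1}C(l)$. So $V_L-\rho qL$ decreases to a finite
negative limit. In particular $V_L/L\to\rho(1-\rho)$, as predicted in
\cite{glsshort}.
\end{remark}

\appendix

\section{Singularities of the generating functions}\label{genfct}

Here $k=1$ and $1/2<\rho<2/3$. We use the following standard facts
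\cite[Theorems VI.4 and VI.6]{FS}. Let $d\in\{1,2\}$, $\tau=1/(d+1)$, and
$t_*=\tau(1-\tau)^d$. The power series $\theta(t)$ with $\theta(0)=0$ which
solves $\theta(1-\theta)^d=t$ has nonnegative coefficients, and
$\theta(t_*)=\tau$. Its only singularity in $|t|\le t_*$ is a square root
branch point at $t_*$. Consequently, if $f$ is analytic near the compact
set $\Omega=\{\theta(t)\mid|t|\le t_*\}$ and $f'(\tau)>0$, then $t_*$ is
the only singularity of $f(\theta(t))$ in $|t|\le t_*$, and
\begin{equation}\label{transfer}
 [t^n]f(\theta(t))\sim c\,n^{-3/2}t_*^{-n}\qquad\text{with }c>0.
\end{equation}

\begin{lemma}\label{asym}
The relations \eqref{klasym} hold, and $\gamma_2^{-2}$ is the only
singularity of $\hat\lambda$ on its circle of convergence.
\end{lemma}

\begin{proof}
Both $\hat\kappa$ and $\hat\lambda$ are analytic in the unit disc. Take
first $d=1$, $t=\rho q\beta$, and $\theta=p$. By \eqref{kl},
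$q\beta^3\hat\lambda(\beta)=f(\theta(t))$ for small $t>0$, where
$f=\rho\alpha^2\hat\kappa(\alpha)-r$. On $\Omega$ we have $|p|\le1/2<\rho$
and $|\alpha|=|p\beta|/\rho\le\alpha(1/2)<1$, so $f$ is analytic near
$\Omega$. Moreover $f'(1/2)>0$, because $\alpha'(1/2)>0$, $\beta'(1/2)=0$,
and $-r=\rho q\alpha\beta/(\rho-p)$. This proves the statements about
$\lambda$.

Now take $d=2$, $t=\rho^2q\alpha$, and $\theta=1-p$. Then
$\rho\alpha^2\hat\kappa(\alpha)=f(\theta(t))$ with
$f=q\beta^3\hat\lambda(\beta)+r$. On $\Omega$ we have $|p|\ge2/3>\rho$ and
$|\beta|=\rho|\alpha/p|\le\beta(2/3)<1$. At $p=2/3$ the derivative of
$\alpha$ with respect to $\theta$ vanishes, while those of $\beta$ and of
$1/(p-\rho)$ are positive. So \eqref{transfer} applies again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{twopt}(c)]
As in \cite{BP,MR}, we exhibit infinitely many singularities. Let
$\hat b(t)=\sum_{l\ge1}b_lt^{l-1}$. By \eqref{Cseries},
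$C(6n+3)=-\rho q\,b_{3n+1}$. D-finiteness is preserved by multiplication by
a rational function, by restriction of the coefficients to an arithmetic
progression, and by polynomial substitution \cite{Stanley}. Thus if $\cG$
were D-finite, so would be
\[
 \Theta(p)=\sum_{\zeta^3=1}\hat b(\zeta\beta(p))
 =3\sum_{n\ge0}b_{3n+1}\beta(p)^{3n}.
\]
A continuation of $\Theta$ could then have poles only at the finitely many
zeros of the leading coefficient of its differential equation. We show that
$\Theta$ continues meromorphically from small $p$ along the interval
$(0,1)$, with infinitely many poles.

By \eqref{H} and \eqref{divdiff}, $\hat b=\hat\lambda R-R_1$, where
\[
 R(t)=\sum_{p\in O}\frac{\varepsilon_p\alpha\beta}{t-\beta},\qquad
 R_1(t)=\sum_{p\in O}
 \frac{\varepsilon_p\alpha\beta\hat\lambda(\beta)}{t-\beta}.
\]
These are meromorphic for $t\ne0$, with at most simple poles, all in
$\beta(O)$. The set $O$ is a union of disjoint pairs $\{p,1-p\}$ with
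opposite signs. So for $p\in O$ the residue of $R$ at $\beta(p)$ is
$\varepsilon_p\beta(p)^2(2p-1)/\rho\ne0$. By Lemma~\ref{asym}, the two
terms of $\Theta$ with $\zeta\ne1$ are analytic along $(0,1)$.

For the term with $\zeta=1$, let $\Psi(p)=q\beta^3\hat\lambda(\beta)$ for
$0<p<1/2$, and let $Up=1-p^*$. This is an increasing analytic
diffeomorphism of $(0,1)$, and $U^np\to0$ by \eqref{square}. By
\eqref{onJ0}, for every $l\ge1$,
\[
 \Psi(p)=\Psi(U^lp)+\sum_{n=0}^{l-1}
 \Bigl[r\bigl((U^np)^*\bigr)-r(U^np)\Bigr].
\]
The right side is meromorphic along the interval on which $U^lp<1/2$, and
these intervals exhaust $(0,1)$. The only pole of $r$ is a simple one at
$\rho$, with positive residue. Since $U^np$ increases with $p$ and
$(U^np)^*$ decreases, every pole of a term of the sum has negative residue,
and there is no cancellation. Thus $\Psi$ has a simple pole at each of the
distinct points $U^{-n}\rho=T^{2n-1}q\in O$, $n\ge1$. At these points
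$R(\beta(p))$ also has a simple pole, and $R_1(\beta(p))$ has at most a
simple pole. Hence $\Theta$ has a double pole at each of them.
\end{proof}

\section{The critical densities}\label{crit}

We prove Theorem~\ref{main} when $s:=\rho/q$ equals $k$ or $k+1$. For $k=1$
the convergence shown here is contained in \cite[Theorem~2.5]{gls}.

Define $m_t$ and $\phi_t$ as in the low density region if $s=k$ and as in
the high density region if $s=k+1$, and let
$\xi_t(i)=\phi_t(i)-\phi_t(i+1)=\pm(d_t(i)-s)$. Condition on a hole at the
origin at time $0$, and label it $0$. The $\xi_0(i)$ are then independent,
identically distributed, and nondegenerate, with mean zero. By
\eqref{phidyn},
\[
 \xi_{t+1}(i)=\xi_t(i)-\one\{\xi_t(i)>0\}+\one\{\xi_t(i+1)>0\}.
\]
Hence $E\xi_t(i)=0$ for all $t$, and the negative part of $\xi_t(i)$ does
not increase with $t$. The infimum in \eqref{philim} is almost surely
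$-\infty$, so $\xi_t(i)$ is positive at some time, and from then on its
negative part vanishes. By dominated convergence, $E|\xi_t(i)|\to0$.

By the ergodic theorem, the proportion of gaps different from $s$ at time
$t$ is $P(\xi_t(0)\ne0)$, which tends to zero. Since the holes have density
$1/(s+1)$ at all times, the law of the configuration converges to the
uniform measure on the $M=s+1$ translates of the periodic configuration
$\cdots01^s01^s\cdots$. Under this measure the sums in
Theorem~\ref{main}(a) are constant, so (a) holds. Computing covariances in
terms of holes gives $C(L)=q(\lfloor qL\rfloor-qL)$, and since $q=1/M$ this
proves (b).

\end{document}
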